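\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newcommand\R{\mathbb R}
\newcommand\T{\mathbf T}
\renewcommand\P{\mathbf P}
\newcommand\E{\mathbf E}
\newcommand\CF{\mathcal F}
\newcommand\CL{\mathcal L}
\newcommand\CB{\mathcal B}
\newcommand\Bv{\mathbf v}
\newcommand\eps{\varepsilon}
\newcommand\la{\lambda}
\newcommand\av[1]{\langle #1\rangle}
\newcommand\Var{\operatorname{Var}}
\newcommand\tr{\operatorname{tr}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{condition}{Condition}

\begin{document}

\title{Optimal concentration for the number of roots of random trigonometric polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a random trigonometric polynomial of degree $n$ with i.i.d.\ sub-gaussian coefficients, we prove that the number of real roots deviates from its mean by $\eps n$ with probability at most $2e^{-c\eps^2n}$, for every $\eps>0$. The exponent is optimal for each such law, and the sub-gaussian hypothesis is necessary.
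\end{abstract}

\maketitle

\section{Introduction}

Let $\xi$ be a real random variable with $\E\xi=0$ and $\E\xi^2=1$, let $a_k,b_k$ be independent copies of $\xi$, and put
$$P_n(x)=\frac1{\sqrt n}\sum_{k=1}^n(a_k\cos kx+b_k\sin kx).$$
We study the number $N_n$ of roots of $P_n$ on $\T=\R/2\pi\mathbb Z$. Roots may be counted with or without multiplicity. The zero polynomial is assigned no roots, so that $0\le N_n\le2n$.

For gaussian $\xi$, Qualls \cite{Q} computed $\E N_n$, and Granville and Wigman \cite{GW} proved a central limit theorem with variance $(c_G+o(1))n$; see also \cite{AL}. Flasche \cite{F} showed that $\E N_n/n\to2/\sqrt3$ for every $\xi$, and O.~Nguyen and Vu \cite{NV} obtained a power saving under slightly more than two moments. Extending work of Bally, Caramellino and Poly \cite{BCP}, Do, H.~Nguyen and O.~Nguyen determined the variance.

\begin{theorem}[\cite{DNN}]
If $\xi$ has a finite moment of sufficiently high order, then $\Var(N_n)/n\to c_G+\frac2{15}(\E\xi^4-3)$.
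\end{theorem}

Exponential tail bounds are known for nodal domains of random spherical harmonics \cite{NS} and for zeros of certain stationary gaussian processes \cite{BDFZ}. For $N_n$, the best bound we know of is due to H.~Nguyen and Zeitouni.

\begin{theorem}[\cite{NZ}]\label{thm:NZ}
If $\xi$ is bounded or satisfies a logarithmic Sobolev inequality, then there are $c,c'>0$ such that $\P(|N_n-\E N_n|\ge\eps n)\le e^{-c'\eps^9n}$ for $\eps\ge n^{-c}$.
\end{theorem}

Aguirre, Nguyen and Wang \cite{ANW} carried the method of \cite{NZ} to other ensembles and asked for the optimal power of $\eps$, even for gaussian coefficients. We settle this question for trigonometric polynomials.

\begin{theorem}\label{thm:main}
Suppose that $\E e^{\xi^2/C_0}\le2$. There are $c,C>0$, depending only on $C_0$, such that the following hold for all $n$.
\begin{enumerate}
\item[(i)] For every $\eps>0$,
$$\P(|N_n-\E N_n|\ge\eps n)\le2e^{-c\eps^2n}.$$
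\item[(ii)] If $Cn^{-1/2}\le\eps\le c$, then each of the events $\{N_n-\E N_n\ge\eps n\}$ and $\{N_n-\E N_n\le-\eps n\}$ has probability at least $e^{-C\eps^2n}$.
\end{enumerate}
\end{theorem}

Both classes of laws in Theorem \ref{thm:NZ} are sub-gaussian, and no larger class is possible.

\begin{proposition}\label{prop:nec}
There is an absolute constant $C$ such that $\P(N_n\ge3n/2)\ge\frac12\P(|\xi|\ge C\sqrt n)$ for every $\xi$ and $n$.
\end{proposition}

Indeed, $\E N_n\le5n/4$ for large $n$ by \cite{F}. So if (i) holds for $\eps=1/4$ and all large $n$, then $\P(|\xi|\ge C\sqrt n)\le4e^{-cn}$ for all large $n$, and $\xi$ is sub-gaussian.

We deduce (i) from a moment inequality which also covers heavier tails. It says that $N_n$ is as concentrated as the sum of the squares of the coefficients, up to a gaussian term.

\begin{theorem}\label{thm:mom}
Suppose that $\E\xi^4\le C_0$. There is $C=C(C_0)$ such that for all $n$ and all $p\ge2$,
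$$\Big\|N_n-\frac{2n}{\sqrt3}\Big\|_p\le C\Big(\sqrt{np}+\Big\|\sum_{k=1}^n(a_k^2+b_k^2-2)\Big\|_p\Big).$$
\end{theorem}

In particular, four moments suffice for $\Var(N_n)=O(n)$ and $\E N_n=2n/\sqrt3+O(\sqrt n)$. If $\E|\xi|^{2p}<\infty$ for some $p\ge2$, Rosenthal's inequality gives $\P(|N_n-\E N_n|\ge\eps n)=O((\eps^2n)^{-p/2})$. We do not determine the best constants in Theorem \ref{thm:main}.

As in \cite{NS,NZ}, the difficulty comes from points where $P_n$ and $P_n'$ are both small, and we follow \cite{NZ} in using the large sieve. We do not use isoperimetry or arithmetic small ball estimates. Instead we write $N_n$ as a winding number, by a formula of Angst and Poly \cite{AP}, and split the integrand into dyadic scales. Each piece is smoothed by the Ornstein--Uhlenbeck flow while the coefficients are resampled; a related gaussian interpolation appears in \cite{LNP}. The resulting error is controlled by a repulsion estimate, which the same argument proves by a recursion in the style of Bolthausen \cite{Bo}. This works down to the scale $\eps$, and the smaller scales account for only $O(\eps n)$ roots. Large coefficients are treated separately, in decreasing order of size.

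\medskip
{\bf Notation.} We write $X\ll Y$ or $X=O(Y)$ if $|X|\le CY$, and $X\asymp Y$ if $X\ll Y\ll X$. Implied constants may depend on $C_0$ and on the constant $L$ of Condition \ref{cond}, but never on $n$ or $p$. We assume that $n$ is large, since otherwise the theorems are trivial. We put $\av h=\frac1{2\pi}\int_\T h$ and $\|h\|=\av{|h|^2}^{1/2}$, while $\|\cdot\|_p$ is the $L^p$ norm of a random variable and $|\cdot|$ is the Euclidean norm. The number of roots of $f$ on $\T$ is $N(f)$.

\section{Supporting lemmas}

For $y\in(\R^2)^n$ let $f_y=n^{-1/2}\sum_k(y_{k1}\cos kx+y_{k2}\sin kx)$. Thus $P_n=f_X$ with $X_k=(a_k,b_k)$. We attach to a function $f$ the vector $J_f=(f,f'/n,f''/n^2)$, and abbreviate $J_{f_y}$ to $J_y$. With $\omega_k=k/n$,
$$J_y(x)=\frac1{\sqrt n}\sum_kV_k(x)y_k,\qquad V_k(x)=\begin{pmatrix}\cos kx&\sin kx\\-\omega_k\sin kx&\omega_k\cos kx\\-\omega_k^2\cos kx&-\omega_k^2\sin kx\end{pmatrix}.$$
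Points of $\R^3$ are written $z=(u,v,w)$, and $\rho=\rho(z)=\sqrt{u^2+v^2}$. The matrix $\Sigma_k=V_kV_k^{\mathsf T}$ does not depend on $x$; its quadratic form is $(u-\omega_k^2w)^2+\omega_k^2v^2$.

Call a $3\times3$ covariance matrix \emph{regular} if its eigenvalues are $\asymp1$. If $A\subset\{1,\dots,n\}$ and $|A|\gg n$, then the numbers $\omega_k^2$, $k\in A$, have empirical mean and variance $\gg1$, so $\frac1n\sum_{k\in A}\Sigma_k$ is regular. Put $\Sigma^*=\frac1n\sum_{k\le n}\Sigma_k$.

Divide $\T$ into arcs $I_1,\dots,I_n$ of length $2\pi/n$. We begin with the large sieve, in Gallagher's form \cite{Ga}.

\begin{lemma}\label{lem:sieve}
If $f$ is a trigonometric polynomial of degree at most $3n$ and $h\in L^1(\T)$, then
$$\sum_j\max_{I_j}|f|^2\ll n\|f\|^2,\qquad\sum_{|k|\le3n}|\hat h(k)|^2\ll\frac1n\sum_j\Big(n\int_{I_j}|h|\Big)^2.$$
\end{lemma}

\begin{proof}
Sum the inequality $\max_I|f|^2\le|I|^{-1}\int_I|f|^2+2\int_I|ff'|$ over the arcs and use $\|f'\|\le3n\|f\|$. The second bound follows by duality, since $|\int h\bar f|\le\sum_j\max_{I_j}|f|\int_{I_j}|h|$.
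\end{proof}

To measure how close a function comes to having a double root, we use the weights
$$H_r(z)=r^{-2}e^{-\rho/r}(\sqrt r+|w|)\quad(0<r<1),\qquad H_1(z)=1+|w|,$$
and put $B_r(f)=1+\av{H_r(J_f)}$. For $0<r\le R\le1$ we have
\begin{equation}\label{eq:H}
H_r\le(R/r)^2H_R,\qquad H_r(z+z')\le e^{2|z'|/r}H_r(z).
\end{equation}

\begin{lemma}\label{lem:curve}
Let $f$ have degree at most $n$, with $\|f\|\ll1$, and let $0<r\le1$. Put
$$M_j=\sup_{i\ge0}\max_{I_j}(2n)^{-i}|f^{(i)}|,\qquad h_j=n\int_{I_j}H_r(J_f).$$
Then $\sum_jM_j^2\ll n$ and $\sum_jh_j^2\ll nr^{-5/3}B_r(f)^2$.
\end{lemma}

\begin{proof}
Lemma \ref{lem:sieve}, applied to each $f^{(i)}$, gives $\sum_jM_j^2\ll n\sum_i4^{-i}\|f\|^2\ll n$. This also settles the case $r=1$.

Let $r<1$ and use the variable $t=nx$. The function $v=f'/n$ has $t$-derivative $w=f''/n^2$, and its third $t$-derivative is at most $16M_j$ on $I_j$. Cut $I_j$ into $O(1+(M_j/r)^{1/3})$ pieces of $t$-length $\ell$, where $16M_j\ell^3\le r$. On each piece a quadratic Taylor polynomial $q$ satisfies $|v-q|\le r$ and $|w-q'|\le r/\ell$. Since $q$ has at most two intervals of monotonicity, the integral over the piece satisfies
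$$\int e^{-|v|/r}|w|\,dt\le e\int e^{-|q|/r}|q'|\,dt+r\ll r.$$
Hence $h_j\ll r^{-3/2}+r^{-4/3}M_j^{1/3}$. This is $O(r^{-5/3})$ if $M_j\le1/r$, and $O(r^{-2/3}M_j)$ otherwise. So $h_j^2\ll r^{-5/3}h_j+r^{-4/3}M_j^2$, and we sum over $j$.
\end{proof}

For a smooth function $\Phi:\R^3\to\R$ let $[\Phi]_{r,d}=\max_{0\le j\le d}\sup r^j|\nabla^j\Phi|/H_r$.

\begin{lemma}\label{lem:smooth}
Let $Z$ be centered gaussian with regular covariance, and put $\Phi^\tau(z)=\E\Phi(z+\tau Z)$ for $\tau\ge0$. If $0<r\le R\le1$ and $R\asymp r+\tau$, then $[\Phi^\tau]_{R,d}\ll[\Phi]_{r,d}$ for $d\le6$.
\end{lemma}

\begin{proof}
Let $[\Phi]_{r,d}=1$. If $\tau\le r$ or $R\le2r$, then $R\asymp r$; we differentiate $\Phi$ and use \eqref{eq:H}. Otherwise $\tau\asymp R$, and we differentiate the density of $\tau Z$, whose $j$th derivatives at $z'$ are $O(R^{-3-j}e^{-3|z'|/R})$. Since $H_r\le r^{-2}e^{-\rho/2r}R^2H_R$, we obtain from \eqref{eq:H}
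$$|\nabla^j\Phi^\tau(z)|\ll R^{-1-j}H_R(z)\int_{\R^3}r^{-2}e^{-\rho(z+z')/2r}e^{-|z'|/R}\,dz'\ll R^{-j}H_R(z).\qedhere$$
\end{proof}

We count roots with the function
$$\Theta(z)=2\,\frac{v^2-uw}{u^2+v^2}.$$
On an arc where $(f,f'/n)\ne0$, a continuous argument $\vartheta$ of this plane curve satisfies $-\vartheta'=\frac n2\Theta(J_f)$. The roots of $f$ are the points where $\vartheta\in\frac\pi2+\pi\mathbb Z$, and there $\vartheta'=-n<0$. So the number of roots in such an arc $I$ is
\begin{equation}\label{eq:wind}
n\av{1_I\Theta(J_f)}+O(1),
\end{equation}
with no error term if $I=\T$. This is the formula of \cite{AP}. For $Z\sim\mathbf N(0,\Sigma)$ we put $\Phi_\Sigma(z)=\E\Theta(z+Z)$.

\begin{lemma}\label{lem:Phi}
For regular $\Sigma,\Sigma'$ and fixed $j\ge0$, the function $\Phi_\Sigma$ is even, and
$$|\nabla^j\Phi_\Sigma(z)|\ll1+|z|,\qquad|\nabla^j(\Phi_\Sigma-\Phi_{\Sigma'})(z)|\ll(1+|z|)|\Sigma-\Sigma'|.$$
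Moreover $\Phi_{\Sigma^*}(u,0,0)=2\omega e^{-u^2/2}$, where $\omega^2=\frac1n\sum_k\omega_k^2=\frac13+O(\frac1n)$.
\end{lemma}

\begin{proof}
The function $\Theta$ is even, $|\Theta|\le2+2|w|/\rho$, and $1/\rho$ is locally integrable in the plane. The bounds follow by differentiating the gaussian density in $z$ and in $\Sigma$. By \eqref{eq:wind}, $n\Phi_{\Sigma^*}(u,0,0)=\E N(u+P_n)$ for gaussian coefficients, and Rice's formula evaluates this as $2n\omega e^{-u^2/2}$.
\end{proof}

We need two probabilistic tools. The first is Lindeberg's replacement bound. Let $W=n^{-1/2}\sum_{k\le n}W_k$, where the $W_k\in\R^3$ are independent and centered with $\E|W_k|^4\ll1$. Let $Z$ be centered gaussian with the same covariance. If $|\nabla^3\Psi(z)|\ll1+|z|$, then
\begin{equation}\label{eq:lind}
|\E\Psi(z+W)-\E\Psi(z+Z)|\ll(1+|z|)n^{-1/2}.
\end{equation}

For the second, let $X_1,\dots,X_n$ be any independent random vectors. A \emph{product $\sigma$-field} is one of the form $\CF=\sigma(\pi_1(X_1),\dots,\pi_n(X_n))$. Let $X_k'$ be a conditionally independent copy of $X_k$ given $\pi_k(X_k)$. For $F=F(X)$, let $F^{(k)}$ be the value of $F$ when $X_k$ is replaced by $X_k'$. With $\E'$ denoting the average over the copies, put
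$$\CL F=\sum_k\E'(F^{(k)}-F),\qquad\Gamma(F)^2=\sum_k\E'(F^{(k)}-F)^2.$$

\begin{theorem}\label{thm:flow}
Let $p\ge2$. The following hold with absolute implied constants.
\begin{enumerate}
\item[(a)] Let $\CF$ be trivial, and let $(F_s)_{s\ge0}$ be a $C^1$ curve in $L^p$ converging to a constant $\bar F$. Then
$$\|F_0-\bar F\|_p\ll\Big(p\int_0^\infty\|\Gamma(F_s)\|_p^2\,ds\Big)^{1/2}+\int_0^\infty\|\partial_sF_s-\CL F_s\|_p\,ds.$$
\item[(b)] Let $\CF_0\supset\dots\supset\CF_m$ be product $\sigma$-fields, let $\Gamma_l$ be defined using $\CF_{l+1}$, and let $G_l=\E[G|\CF_l]$ with $G\in L^p$. Then
$$\|G_0-G_m\|_p^2\ll p\sum_{l<m}\|\Gamma_l(G_l)\|_p^2.$$
\end{enumerate}
\end{theorem}

The proof is in Appendix \ref{app}.

\section{Repulsion at the critical scale}

In this section and the next we work with bounded coefficients and allow a deterministic shift.

\begin{condition}\label{cond}
The set $A\subset\{1,\dots,n\}$ has at least $n/L$ elements. The vectors $\zeta_k\in\R^2$, $k\in A$, are independent and centered, with $|\zeta_k|\le L$ and covariance $\sigma^2I$, where $\sigma\ge1/L$. For $k\notin A$ we have $\zeta_k=0$. The trigonometric polynomial $g$ is deterministic, has degree at most $n$, and satisfies $\|g\|\le L$.
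\end{condition}

Let $\Sigma_A=\frac{\sigma^2}n\sum_{k\in A}\Sigma_k$, which is regular, and define $\Phi^\tau$ using $Z\sim\mathbf N(0,\Sigma_A)$. Put $g_\la=g+\la f_\zeta$. Call $(\la,r)\in[0,1]\times(0,1]$ \emph{admissible} if $\la^2+r^2\ge1$. Only $\la=1$ is used later, but the proof needs all admissible pairs.

\begin{theorem}\label{thm:rep}
Assume Condition \ref{cond}. There is $K=K(L)\ge1$ with the following property. Let $p\ge2$ and $\eps=\sqrt{p/n}$, and let $(\la,r)$ be admissible with $r\ge K\eps$. Then
\begin{enumerate}
\item[(a)] $\|B_r(g_\la)\|_p\ll1$;
\item[(b)] if $[\Phi]_{r,6}\le1$, then $\big\|\av{\Phi(J_{g_\la})}-\av{\Phi^\la(J_g)}\big\|_p\ll\eps r^{-5/6}+\eps^2r^{-2}$.
\end{enumerate}
\end{theorem}

\begin{proof}
For now let $K\ge1$ be arbitrary; the implied constants do not depend on it. Let $\CB$ be the supremum of $\|B_r(g_\la)\|_p$ over all triples $(p,\la,r)$ allowed in the statement. We may assume that such triples exist. Then $1\le\CB<\infty$, because $r\ge n^{-1/2}$ and $B_r(g_\la)\ll r^{-2}$. Fix one such triple and a function $\Phi$ with $[\Phi]_{r,4}\le1$.

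\smallskip
{\bf The flow.} For $s\ge0$ put
$$\la_s=\la e^{-s},\qquad\tau_s=\sqrt{\la^2-\la_s^2},\qquad R=R_s=\min(1,\sqrt{r^2+2s}),\qquad\Phi_s=\Phi^{\tau_s}.$$
The pair $(\la_s,R)$ is admissible. Also $R\asymp r+\tau_s$: this is clear if $r\ge1/2$, and otherwise $\la^2\ge3/4$, so that $\tau_s^2\asymp\min(s,1)$. Hence $[\Phi_s]_{R,4}\ll1$ by Lemma \ref{lem:smooth}. Writing $J=J_{g_{\la_s}}$, define
$$F_s=\av{\Phi_s(J)},\qquad\Lambda_s=\av{\nabla^2\Phi_s(J)},\qquad B=B_R(g_{\la_s}).$$
If $R\le1/2$ then $B\le4B_{2R}(g_{\la_s})$ by \eqref{eq:H}, and otherwise $B\ll1$. Therefore
\begin{equation}\label{eq:B}
\|B\|_{2p}\ll\CB,\qquad\|\Lambda_s\|_{2p}\ll\CB R^{-2}.
\end{equation}

As a function of $\zeta$, $F_s$ equals $\E F_0(e^{-s}\zeta+\sqrt{1-e^{-2s}}\,\tilde\zeta)$, where the $\tilde\zeta_k$, $k\in A$, are independent $\mathbf N(0,\sigma^2I)$ vectors. So it solves the Ornstein--Uhlenbeck equation
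\begin{equation}\label{eq:OU}
\partial_sF_s=\sum_{k\in A}(\sigma^2\Delta_k-\zeta_k\cdot\nabla_k)F_s,
\end{equation}
where $\nabla_k$ and $\Delta_k$ act on $\zeta_k$. It converges to $\bar F=\av{\Phi^\la(J_g)}$. Lemma \ref{lem:smooth} with $R=1$ gives $|\bar F|\ll1$.

\smallskip
{\bf Derivatives.} We have
$$\nabla_k^jF_s=(\la_s/\sqrt n)^j\av{\nabla^j\Phi_s(J)[V_k,\dots,V_k]}.$$
Moving $\zeta_k$ by $O(1)$ moves $J$ by $O(n^{-1/2})=O(R)$. So by \eqref{eq:H}, throughout such a move,
\begin{equation}\label{eq:sup}
|\nabla_k^jF_s|\ll e^{-s}n^{-j/2}R^{-j}B\qquad(1\le j\le4).
\end{equation}
For $j=1,3$, the products of $j$ entries of $V_k$ contain only the frequencies $\pm k$ and $\pm3k$. Lemmas \ref{lem:sieve} and \ref{lem:curve} then give
\begin{equation}\label{eq:odd}
\Big(\sum_k|\nabla_k^jF_s|^2\Big)^{1/2}\ll e^{-s}n^{-j/2}R^{-j-5/6}B\qquad(j=1,3).
\end{equation}
For $j=2$, note that $V_k(x)$ is $V_k(0)$ times a rotation by the angle $-kx$. So for a symmetric matrix $M$, the matrix $V_k^{\mathsf T}MV_k$ equals $\frac12\tr(\Sigma_kM)I$ plus terms of frequency $\pm2k$. The same two lemmas give
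\begin{equation}\label{eq:even}
\nabla_k^2F_s=\frac{\la_s^2}{2n}\tr(\Sigma_k\Lambda_s)I+E_k,\qquad\Big(\sum_k|E_k|^2\Big)^{1/2}\ll e^{-s}n^{-1}R^{-17/6}B.
\end{equation}

\smallskip
{\bf The basic inequality.} Expand $F_s^{(k)}-F_s$ in powers of $\zeta_k'-\zeta_k$. Expansion to second order, with \eqref{eq:sup} for the remainder, yields
$$\Gamma(F_s)\ll e^{-s}\big(n^{-1/2}R^{-11/6}B+n^{-1/2}|\Lambda_s|+n^{-1}R^{-3}B\big).$$
Next expand to third order. The vector $\zeta_k'-\zeta_k$ has $\E'$-mean $-\zeta_k$ and second moment matrix $\sigma^2I+\zeta_k\zeta_k^{\mathsf T}$. Comparing with \eqref{eq:OU}, we find
$$\CL F_s-\partial_sF_s=\frac12\sum_{k\in A}\tr\big((\zeta_k\zeta_k^{\mathsf T}-\sigma^2I)\nabla_k^2F_s\big)+O\Big(\sum_k|\nabla_k^3F_s|+e^{-s}n^{-1}R^{-4}B\Big).$$
By \eqref{eq:odd}, \eqref{eq:even} and Cauchy--Schwarz,
$$|\CL F_s-\partial_sF_s|\ll e^{-s}\big(\Xi|\Lambda_s|+n^{-1/2}R^{-17/6}B+n^{-1}R^{-4}B\big),\qquad\Xi=\Big|\frac1n\sum_{k\in A}(|\zeta_k|^2-2\sigma^2)\Sigma_k\Big|.$$
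Hoeffding's inequality gives $\|\Xi\|_{2p}\ll\eps$, so $\|\Xi\Lambda_s\|_p\ll\CB\eps R^{-17/6}$ by \eqref{eq:B}. For fixed $a>2$ we have $\int_0^\infty e^{-s}R_s^{-a}\,ds\ll r^{2-a}$. Since $n^{-1/2}\le\eps$, Theorem \ref{thm:flow}(a) now gives
\begin{equation}\label{eq:basic}
\|F_0-\bar F\|_p\ll\CB(\eps r^{-5/6}+\eps^2r^{-2})+\eps\Big(\int_0^\infty e^{-s}\|\Lambda_s\|_p^2\,ds\Big)^{1/2}.
\end{equation}
Inserting \eqref{eq:B}, we obtain
\begin{equation}\label{eq:crude}
\|F_0-\bar F\|_p\ll\CB\eps/r.
\end{equation}

\smallskip
{\bf Closing the recursion.} For $r<1$, the function $\Phi=r^{-2}\exp(-\sqrt{1+\rho^2/r^2})\sqrt{r+w^2}$ satisfies $\Phi\asymp H_r$ and $[\Phi]_{r,4}\ll1$. So \eqref{eq:crude} gives $\|B_r(g_\la)\|_p\ll1+\CB/K$, a bound which is trivial for $r=1$. Taking the supremum, $\CB\le C+C\CB/K$. The choice $K=\max(1,2C)$ proves (a).

Now let $[\Phi]_{r,6}\le1$. Each entry $\Psi$ of $R^2\nabla^2\Phi_s$ has $[\Psi]_{R,4}\ll1$, so we may apply \eqref{eq:crude} to $\Psi$ with the triple $(p,\la_s,R)$. As $(\Phi_s)^{\la_s}=\Phi^\la$, this gives
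$$\|\Lambda_s\|_p\ll|\av{\nabla^2\Phi^\la(J_g)}|+\eps R^{-3}\ll1+\eps R^{-3}.$$
The last term of \eqref{eq:basic} is therefore $O(\eps+\eps^2r^{-2})$, which proves (b).
\end{proof}

\section{Roots over unstable arcs}

Fix a smooth function $\chi:[0,\infty)\to[0,1]$ which is $0$ on $[0,1/2]$ and $1$ on $[1,\infty)$. Put $\Theta_r=\chi(\rho/r)\Theta$. The next lemma is deterministic.

\begin{lemma}\label{lem:unstable}
If $f$ has degree at most $n$, $\|f\|\ll1$ and $0<r\le1/2$, then
$$|N(f)-n\av{\Theta_r(J_f)}|\ll nrB_r(f).$$
\end{lemma}

\begin{proof}
Write $\rho,H_r$ for $\rho(J_f),H_r(J_f)$, and $B$ for $B_r(f)$. We have $H_r\gg r^{-3/2}$ where $\rho<r$, and $|\Theta(J_f)|\ll rH_r$ where $r/2\le\rho<r$. If $\rho<r$ on all of $\T$, the claim follows from these bounds and $N(f)\le2n$.

Otherwise, the components of $\{\rho<r\}$ are arcs with $\rho=r$ at their endpoints. Call such an arc \emph{unstable} if $\rho\le r/2$ somewhere on it. Let $\nu$ be the number of unstable arcs, and let $N_{\rm un}$ be the number of roots in them, with multiplicity. Applying \eqref{eq:wind} to the complementary arcs, we get
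$$|N(f)-n\av{\Theta_r(J_f)}|\ll\nu+N_{\rm un}+nrB.$$
Over an unstable arc $I$, the curve $(f,f'/n)$ has length at least $r/2$ and speed at most $n(r+|w|)$. Consequently
\begin{equation}\label{eq:arc}
1+n|I|r^{-1/2}\ll rn\int_IH_r.
\end{equation}
In particular $\nu\ll nrB$. In the notation of Lemma \ref{lem:curve}, it also follows that at most $2+O(rh_j)$ unstable arcs meet $I_j$.

Let $x_0\in I_j$ be an endpoint of $I$, and put $\ell=n|I|$. One of the entire functions $f(x_0+t/n)$ and $f'(x_0+t/n)/n$, say $\varphi(t)$, has $|\varphi(0)|\ge r/2$. Taylor's formula gives $|\varphi(t)|\le2M_je^{2|t|}$. Let $m$ be the number of zeros of $\varphi$ in $|t|\le\ell$. Jensen's formula on the disc of radius $e\ell r^{-1/2}$ gives
$$m\Big(1+\frac12\log\frac1r\Big)\le\log\frac{4M_j}r+2e\ell r^{-1/2}\le2\log\frac2r+rM_j+2e\ell r^{-1/2}.$$
By Rolle's theorem $f$ has at most $m+1\ll1+\ell r^{-1/2}+rM_j$ roots in $I$. Summing over $I$, and using \eqref{eq:arc}, Cauchy--Schwarz and Lemma \ref{lem:curve}, we obtain
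$$N_{\rm un}\ll nrB+r\sum_jM_j(1+rh_j)\ll nrB+nr+nr^{7/6}B\ll nrB.\qedhere$$
\end{proof}

\begin{theorem}\label{thm:bdd}
Under Condition \ref{cond}, for every $p\ge2$,
$$\big\|N(g+f_\zeta)-n\av{\Phi_{\Sigma_A}(J_g)}\big\|_p\ll\sqrt{np}.$$
\end{theorem}

\begin{proof}
Let $\eps=\sqrt{p/n}$. Both terms on the left are $O(n)$, so we may assume that $K\eps\le1/2$. Let $\eta\in[K\eps,2K\eps)$ be a power of $2$. By Lemma \ref{lem:unstable} and Theorem \ref{thm:rep}(a),
$$\|N(g_1)-n\av{\Theta_\eta(J_{g_1})}\|_p\ll n\eps.$$
Write $\Theta_\eta=\Theta_1+\sum_r(\Theta_r-\Theta_{2r})$, where $r$ runs over the powers of $2$ in $[\eta,1/2]$. We have $[\Theta_1]_{1,6}\ll1$. The function $\Theta_r-\Theta_{2r}$ is supported in $\{r/2\le\rho\le2r\}$, where its $j$th derivatives are $O(r^{-j}(1+|w|/r))$. Hence $[\Theta_r-\Theta_{2r}]_{r,6}\ll r$. Theorem \ref{thm:rep}(b) with $\la=1$ gives
$$\big\|\av{\Theta_\eta(J_{g_1})}-\av{\E\Theta_\eta(J_g+Z)}\big\|_p\ll\eps+\sum_r(\eps r^{1/6}+\eps^2r^{-1})\ll\eps.$$
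Finally, $|\Theta-\Theta_\eta|\ll(1+|w|/\rho)1_{\rho\le\eta}$, so $|\Phi_{\Sigma_A}(z)-\E\Theta_\eta(z+Z)|\ll\eta(1+|z|)$. Since $\av{|J_g|}\ll1$, the theorem follows.
\end{proof}

\section{Proof of the main results}

\subsection{Removing the bounded coefficients}\label{sec:red}
Assume that $\E\xi^4\le C_0$. Choose $t_0=t_0(C_0)\ge1$ so that $\P(|\xi|\le t_0)\ge0.9$ and $\sigma^2:=\Var(\xi\mid|\xi|\le t_0)\ge1/2$. Put $t_l=2^lt_0$, and call an index $k$ \emph{$l$-small} if $\max(|a_k|,|b_k|)\le t_l$.

Fix $0\le m\le n/2$, and let $A$ be the set of $0$-small indices $k>m$. Put
$$Y_k=\E[X_1\mid1\text{ is $0$-small}]\quad(k\in A),\qquad Y_k=X_k\quad(k\notin A).$$
Given $(A,Y)$, the vectors $\zeta_k=X_k-Y_k$, $k\in A$, are independent, centered and bounded, with covariance $\sigma^2I$. The matrix $\bar\Sigma=\E\Sigma_A$ is regular. Define
$$\Phi=\Phi_{\bar\Sigma},\qquad F(y)=n\av{\Phi(J_y)},\qquad G=F(Y).$$
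We claim that
\begin{equation}\label{eq:red}
\E\big[|N_n-G|^p\,\big|\,A,Y\big]^{1/p}\ll\sqrt{np}+n|\Sigma_A-\bar\Sigma|+(|Y|^2-4n)_+.
\end{equation}
If $|\Sigma_A-\bar\Sigma|\le1/20$, comparing the upper left entries shows that $|A|\ge n/4$. If in addition $|Y|^2\le5n$, then \eqref{eq:red} follows from Theorem \ref{thm:bdd} with $g=f_Y$, together with Lemma \ref{lem:Phi}. In all other cases the trivial bound $|N_n-G|\ll n+\sqrt n|Y|$ suffices.

This argument does not use the joint law of $X_1,\dots,X_m$. Note also that Hoeffding's inequality gives $n\|\Sigma_A-\bar\Sigma\|_p\ll\sqrt{np}$.

\subsection{The upper bounds}

\begin{proof}[Proof of Theorem \ref{thm:mom}]
Let $T=\sqrt{np}+\||X|^2-2n\|_p$. We may assume that $T\le n$. Take $m=0$ in Section \ref{sec:red}. Let $\CF_l$ be the product $\sigma$-field generated by the variables $X_k1_{\{k\text{ is not $l$-small}\}}$. Then $Y=\E[X|\CF_0]$, so $|Y|^2\le\E[|X|^2\mid\CF_0]$, and \eqref{eq:red} gives $\|N_n-G\|_p\ll T$. It remains to show that $\|G-2n/\sqrt3\|_p\ll T$.

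Let $G_l=\E[G|\CF_l]$, so that $G_0=G$. Let $S_l$ be the sum of $|X_k|^2$ over the indices which are not $l$-small, and let $s_l=\E S_l$. Symmetrization and the contraction principle give the first bound below, and the fourth moment assumption gives the second:
\begin{equation}\label{eq:S}
\|S_l-s_l\|_p\ll\Big\|\sum_k\pm|X_k|^2\Big\|_p\ll T,\qquad\sum_{l\ge0}t_l^2s_l\ll n.
\end{equation}
Here the signs are independent and uniform. Let $l_*$ be the least $l\ge0$ with $t_l^2\ge T/p$. Then $s_{l_*}\ll np/T\le T$.

Put $\mu=\E[Y|\CF_l]=\E[X|\CF_l]$. Since $\E X_k=0$, we have $|\mu|^2\ll S_l+s_l$. Given $\CF_l$, the bound \eqref{eq:lind} applies to $W=J_Y(x)-J_\mu(x)$. As $\nabla\Phi$ is odd, it shows that $|\E[\nabla\Phi(W)|\CF_l]|\ll n^{-1/2}$. Hence for all $z\in\R^3$,
\begin{align}
|\E[\nabla\Phi(z+W)\mid\CF_l]|&\ll n^{-1/2}+|z|,\label{eq:e1}\\
|\E[\Phi(z+W)-\Phi(W)\mid\CF_l]|&\ll n^{-1}+|z|^2.\label{eq:e2}
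\end{align}
Here we use Taylor's formula for $|z|\le1$ and the linear growth in Lemma \ref{lem:Phi} for $|z|>1$.

\smallskip
{\bf The top level.} The sum of $\bar\Sigma$ and the conditional covariance of $W$ is regular. It equals $\Sigma^*+O((S_l+s_l)/n)$, because at most $S_l$ indices are not $l$-small, and conditioning on being $l$-small changes the first two moments of $Y_k$ by $O(s_l/n)$. By \eqref{eq:lind}, Lemma \ref{lem:Phi}, and \eqref{eq:e2} with $z=J_\mu(x)$,
$$|G_l-2n/\sqrt3|\ll\sqrt n+S_l+s_l.$$
Thus $\|G_{l_*}-2n/\sqrt3\|_p\ll T$.

\smallskip
{\bf The lower levels.} Let $l<l_*$, so that $t_l\le\sqrt n$. We have
$$\nabla_kF(y)=\sqrt n\av{V_k^{\mathsf T}\nabla\Phi(J_y)},\qquad|\nabla_k^2F(y)|\ll1+|y|/\sqrt n.$$
By Bessel's inequality and \eqref{eq:e1}, the vectors $D_k=\E[\nabla_kF(Y)|\CF_l]$ satisfy
$$\sum_k|D_k|^2\ll1+|\mu|^2\ll1+S_l+s_l.$$

Now resample $X_k$ given $\CF_{l+1}$. This can change $G_l$ only if $k$ is $(l+1)$-small and is not $l$-small for at least one of $X_k,X_k'$. In that case, expand $F$ to first order around the vector $Y^k$ obtained from $Y$ by setting $Y_k=0$. The conditional expectations of $F(Y^k)$ and $\nabla_kF(Y^k)$ given $\CF_l$ do not depend on $X_k$. The second of them is $D_k+O(t_l\Omega)$, where $\Omega=1+\sqrt{S_l/n}$. Therefore
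$$|G_l^{(k)}-G_l|\ll t_l|D_k|+t_l^2\Omega.$$
At most $S_l/t_l^2$ indices are not $l$-small, and a resampled index fails to be $l$-small with probability $O(s_l/(nt_l^2))$. It follows that
$$\Gamma_l(G_l)^2\ll t_l^2(1+S_l+s_l)\Omega^2.$$
By \eqref{eq:S} we have $\|\Omega^2\|_p\ll1$, so H\"older's inequality gives $\|\Gamma_l(G_l)\|_p^2\ll t_l^2(s_l+T)$. Theorem \ref{thm:flow}(b) and \eqref{eq:S} now yield
$$\|G_0-G_{l_*}\|_p^2\ll p\sum_{l<l_*}t_l^2(s_l+T)\ll pn+T^2\ll T^2.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
For sub-gaussian $\xi$, Bernstein's inequality gives $\||X|^2-2n\|_p\ll\sqrt{np}+p$. So Theorem \ref{thm:mom} gives $\|N_n-\E N_n\|_p\ll\sqrt{np}$ for $2\le p\le n$. For $p>n$ this bound is trivial. Markov's inequality with $p\asymp\eps^2n$ completes the proof.
\end{proof}

\subsection{The lower bounds}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
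We change the measure so that one block of coefficients is biased by cubic forms in another block. Let $\delta\le1/4$ and $M\ge1$ be constants to be chosen; until then, implied constants do not depend on them. Let $m=\lfloor\delta n\rfloor$, and use Section \ref{sec:red} with $2m$ in place of $m$.

The function $\psi(a)=(\operatorname{sgn}a-\E\operatorname{sgn}\xi)/\E|\xi|$ satisfies $|\psi|\ll1$, $\E\psi(\xi)=0$ and $\E\xi\psi(\xi)=1$. For $m<k\le2m$ put
$$\kappa_k=\frac1n\sum_{\substack{i<j<l\le m\\i+j+l=k}}\psi(a_i)\psi(a_j)\psi(a_l),\qquad\hat\kappa_k=\kappa_k1_{|\kappa_k|\le M}.$$
The $\kappa_k$ are orthogonal, and $\E\kappa_k^4\ll1$ by Khintchine's inequality for cubic forms. Hence $\|\kappa_k-\hat\kappa_k\|_2\ll1/M$. For $|\theta|M\sup|\psi|\le1/2$, let $\P_\theta$ be the probability measure with density
$$Q_\theta=\prod_{m<k\le2m}(1+\theta\hat\kappa_k\psi(a_k)).$$
Conditioning on $X_1,\dots,X_m$ shows that $\E Q_\theta^2\le e^{CM^2\theta^2n}$.

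\smallskip
{\bf The mean under $\P_\theta$.} Given $X_1,\dots,X_m$, the other coefficients remain independent under $\P_\theta$. For $m<k\le2m$, the law of $a_k$ has density at most $3/2$ with respect to the law of $\xi$. Its mean is $\theta\hat\kappa_k$, and its variance is $1+\theta\hat\kappa_k\E[\xi^2\psi(\xi)]-\theta^2\hat\kappa_k^2$. The remaining laws are unchanged. A variance estimate gives $\E_\theta(|Y|^2-4n)_+\ll\sqrt n$, so \eqref{eq:red} gives $\E_\theta N_n=\E_\theta G+O(\sqrt n)$.

Let $\Bv_k$ be the first column of $V_k$, and put
$$U=\frac1{\sqrt n}\sum_{k\le m}V_kX_k,\qquad\hat U=\frac1{\sqrt n}\sum_{m<k\le2m}\hat\kappa_k\Bv_k,\qquad\Sigma'=\frac1n\sum_{k>m}\Sigma_k.$$
Applying \eqref{eq:lind} conditionally on $X_1,\dots,X_m$, we get
$$\E_\theta N_n=n\E\av{\Phi_{\Sigma'+\Delta}(U+\theta\hat U)}+O(\sqrt n),\qquad\Delta=\frac1n\sum_{m<k\le2m}\big(\theta\hat\kappa_k\E[\xi^2\psi(\xi)]-\theta^2\hat\kappa_k^2\big)\Bv_k\Bv_k^{\mathsf T}.$$
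The matrix $\Sigma'+\Delta$ is regular, since it is bounded and dominates $\bar\Sigma$. Orthogonality of the $\kappa_k$ gives $\|\Delta(x)\|_2\ll|\theta|(n^{-1/2}+M^{-1})+\theta^2$. Lemma \ref{lem:Phi} gives
$$|\Phi_{\Sigma'}(z+z')-\Phi_{\Sigma'}(z)-\nabla\Phi_{\Sigma'}(z)\cdot z'|\ll(1+|z|)|z'|^{3/2}.$$
Also $\E\av{|U|^4}\ll1$ and $\E\av{|\hat U|^2}\ll1$. Using H\"older's inequality, and then Parseval's identity to replace $\hat\kappa_k$ by $\kappa_k$, we arrive at
\begin{equation}\label{eq:shift}
\E_\theta N_n-\E N_n=\theta n\big(\gamma+O(M^{-1}+|\theta|^{1/2})\big)+O(\sqrt n),
\end{equation}
where
$$\gamma=n^{-3/2}\sum_{\substack{i<j<l\le m\\m<i+j+l\le2m}}\big\langle\E[\psi(a_i)\psi(a_j)\psi(a_l)\nabla\Phi_{\Sigma'}(U)]\cdot\Bv_{i+j+l}\big\rangle.$$

Fix a triple $(i,j,l)$, and let $k=i+j+l$. Since $\E\psi(\xi)=0$, we may replace $\nabla\Phi_{\Sigma'}(U)$ by its mixed difference in $a_i,a_j,a_l$, based at $a_i=a_j=a_l=0$. By Taylor's formula, the identity $\E\xi\psi(\xi)=1$, \eqref{eq:lind} and Lemma \ref{lem:Phi}, the corresponding term of the sum is
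$$n^{-3/2}\big(\av{\nabla^4\Phi_{\Sigma^*}(0)[\Bv_i,\Bv_j,\Bv_l,\Bv_k]}+O(n^{-1/2})\big).$$
Here $\Bv_i=(\cos ix,0,0)+O(\delta)$, and likewise for $j,l,k$. Moreover $\av{\cos ix\cos jx\cos lx\cos kx}=1/8$, and $\partial_u^4\Phi_{\Sigma^*}(0)=6\omega$ by Lemma \ref{lem:Phi}. There are $\asymp m^3$ triples, so $\gamma\gg\delta^3$ if $\delta$ is small and $n$ is large.

Fix such a $\delta$, and then fix $M$ large. By \eqref{eq:shift} there are constants $c_1,c_2,C_1>0$, with $C_1\ge1$, such that
$$\E_\theta N_n-\E N_n\ge2c_2\theta n\qquad\text{whenever }C_1n^{-1/2}\le\theta\le c_1.$$

\smallskip
{\bf From the mean to the tail.} By part (i) and Cauchy--Schwarz,
$$\P_\theta(|N_n-\E N_n|\ge t)\le2\exp(C\theta^2n-ct^2/2n).$$
Hence $\E_\theta(N_n-\E N_n)^2\ll\theta^2n^2$. For the event $\mathcal E=\{N_n-\E N_n\ge c_2\theta n\}$ we get
$$c_2\theta n\le\E_\theta[(N_n-\E N_n)1_{\mathcal E}]\ll\theta n\,\P_\theta(\mathcal E)^{1/2}.$$
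So $\P_\theta(\mathcal E)\gg1$, and $\P(\mathcal E)\ge\P_\theta(\mathcal E)^2/\E Q_\theta^2\ge e^{-C'\theta^2n}$. Take $\theta=\eps/c_2$. The lower tail is obtained in the same way from $\P_{-\theta}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:nec}]
Write $P_n=\alpha\cos nx+g$, where $\alpha=a_n/\sqrt n$ and $g$ is independent of $\alpha$. With probability at least $1/2$ we have $\|g\|^2\le2$. In that case Lemma \ref{lem:sieve} shows that $|g|\ge|\alpha|$ at no more than $O(n/\alpha^2)$ of the $2n$ points $\pi j/n$. At each of the other points, $P_n$ has the sign of $(-1)^j\alpha$. So $N_n\ge2n-O(n/\alpha^2)$, which is at least $3n/2$ once $|\alpha|$ exceeds an absolute constant.
\end{proof}

\appendix
\section{Proof of Theorem \ref{thm:flow}}\label{app}

The argument adapts Stein's proof of the Littlewood--Paley inequality \cite{St}. For discrete versions of that proof see \cite{Du}, and for related moment inequalities on product spaces see \cite{BBLM}.

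The operators $\E_kF=\E'F^{(k)}$ are commuting conditional expectations, and
$$e^{s\CL}=\prod_k\big(e^{-s}+(1-e^{-s})\E_k\big)\longrightarrow\E[\,\cdot\,|\CF]\qquad(s\to\infty).$$
Let $q=p/(p-1)\in(1,2]$. Let $\phi=\phi(X)$ be bounded above and below by positive constants, and put $\phi_s=e^{s\CL}\phi$ and $\phi_\infty=\E[\phi|\CF]$. Define the one-sided gradient by $\Gamma_+(\phi)^2=\sum_k\E'(\phi-\phi^{(k)})_+^2$. Since $X_k$ and $X_k'$ are exchangeable,
\begin{equation}\label{eq:dir}
-\E[\phi\,\CL F]=\sum_k\E\big[(\phi-\phi^{(k)})_+(F-F^{(k)})\big].
\end{equation}
Thus $|\E[\phi_s\CL F]|\le\|\Gamma_+(\phi_s)\|_q\|\Gamma(F)\|_p$.

For $a\ge b>0$, concavity gives $a^{q-1}-b^{q-1}\ge(q-1)a^{q-2}(a-b)$. Applying \eqref{eq:dir} to $\phi_s$ and $F=\phi_s^{q-1}$, and then H\"older's inequality, we find
$$-\frac d{ds}\|\phi_s\|_q^2\ge2(q-1)\|\phi_s\|_q^{2-q}\,\E\big[\phi_s^{q-2}\Gamma_+(\phi_s)^2\big]\ge\frac2{p-1}\|\Gamma_+(\phi_s)\|_q^2.$$
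For a $C^1$ curve $F_s$ converging to $F_\infty$ in $L^p$,
$$\frac d{ds}\E[\phi_sF_s]=2\E[\phi_s\CL F_s]+\E[\phi_s(\partial_sF_s-\CL F_s)].$$
Integrating and using Cauchy--Schwarz in $s$, we conclude that
\begin{multline}\label{eq:key}
|\E[\phi F_0]-\E[\phi_\infty F_\infty]|\le\big(\|\phi\|_q^2-\|\phi_\infty\|_q^2\big)^{1/2}\Big(2p\int_0^\infty\|\Gamma(F_s)\|_p^2\,ds\Big)^{1/2}\\
+\|\phi\|_q\int_0^\infty\|\partial_sF_s-\CL F_s\|_p\,ds.
\end{multline}
For any $F\in L^p$ we have $\|F\|_p\le2\sup|\E[\phi F]|$, where $\phi$ is as above with $\|\phi\|_q\le1$. This proves (a).

For (b), let $\Pi_k$ be the product defining $e^{s\CL}$ with its $k$th factor omitted. Then
$$(e^{s\CL}F)^{(k)}-e^{s\CL}F=e^{-s}\Pi_k(F^{(k)}-F),$$
and $e^{-s}\Pi_k\le e^{s\CL}$ on nonnegative functions. Jensen's inequality gives $\Gamma(e^{s\CL}F)^2\le e^{-s}e^{s\CL}\Gamma(F)^2$. Hence $\|\Gamma(e^{s\CL}F)\|_p^2\le e^{-s}\|\Gamma(F)\|_p^2$.

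Now apply \eqref{eq:key} with $\CF=\CF_{l+1}$, with $F_s=e^{s\CL}G_l$, and with $\phi^{[l]}=\E[\phi|\CF_l]$ in place of $\phi$. The last term vanishes, so
$$|\E[\phi(G_l-G_{l+1})]|\le\sqrt{2p}\,\big(\|\phi^{[l]}\|_q^2-\|\phi^{[l+1]}\|_q^2\big)^{1/2}\|\Gamma_l(G_l)\|_p.$$
Sum over $l$ and apply Cauchy--Schwarz. The differences telescope to at most $\|\phi\|_q^2$, and (b) follows. \qed

\end{document}
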